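\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Aff}{{\mathbf A}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Qbar}{{\overline{\Q}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}

\newtheorem{Theorem}{Theorem}[section]
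\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Remarks}[Theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Curves with a $p$-primary Brauer-Manin obstruction for every prime $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over every number field there is a locally soluble curve of index $1$ on which the $p$-primary part of the Brauer group obstructs the existence of rational points for every prime $p$. This confirms an expectation of Creutz, Viray and Voloch. Over $\Q$ we find locally soluble curves with this property in every genus $g\ge 3$, with explicit equations in genus $3$. We also construct such a curve on which the $p$-torsion subgroup already obstructs for a set of primes $p$ of density $1$. A standard conjecture on the least prime in an arithmetic progression allows one to take this set to be all primes.
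\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $C$ be a smooth, projective and geometrically integral curve over a number field $k$ with adele ring $\A_k$. Following Manin~\cite{Manin}, one attaches to each subgroup $B$ of the Brauer group $\Br C$ the set
\[
 C(\A_k)^B=\Bigl\{(P_v)\in C(\A_k)\;:\;\sum_v\inv_v\alpha(P_v)=0\text{ for all }\alpha\in B\Bigr\},
\]
which contains $C(k)$ by global reciprocity. If this set is empty for the subgroup $B=\Br C[d^\infty]$ of classes killed by a power of $d$, then $C$ is said to have a \defi{$d$-primary Brauer-Manin obstruction}. This paper is about how large the set of such $d$ can be when $C(\A_k)\neq\emptyset$.

In genus $1$ there is a strong constraint: Creutz and Viray~\cite[Theorem 1.2]{CV} showed that $d$ must have a prime factor in common with the period of $C$. Creutz, Viray and Voloch~\cite[Theorem 3.1]{CVV} showed that no constraint of this kind exists in higher genus, by constructing a locally soluble curve of genus $3$ over $\Q$ with a $d$-primary obstruction for infinitely many pairwise coprime $d$. Their integers $d$ are the orders of certain reductions of an elliptic curve. They note that one could get infinitely many prime values of $d$ from a conjecture of Koblitz, and they express the expectation that some locally soluble curve has a $p$-primary obstruction for every prime $p$. Later work on curves over number fields has produced algorithms for finding obstructions of order $2$~\cite{CS,BC}; see also the survey~\cite{Viray}. We know of no earlier unconditional example of a locally soluble curve with a $p$-primary obstruction for infinitely many primes $p$.

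We prove that the expectation is correct over every number field. More precisely, for each $n$ and each sufficiently large $g$ there is a locally soluble curve over $\Q$ of genus $g$ and index $1$ which has a $d$-primary obstruction for every $d\ge2$ over every number field of degree at most $n$ (Theorem~\ref{thm:main}). If one asks only for a locally soluble curve with all of these obstructions over $\Q$, then every genus $g\ge3$ occurs (Theorem~\ref{thm:genus}). In genus $3$ one can take the smooth projective model of
\[
 y^2=x(x-2)(x-4),\qquad z^2=-x(x-3)(x-6)
\]
(Example~\ref{ex:three}). These results are unconditional.

The obstructions come from morphisms to abelian varieties with finite Mordell-Weil and Tate-Shafarevich groups, as in the work of Scharaschkin~\cite{Scharaschkin}, Stoll~\cite{Stoll} and~\cite{CVV}. To treat the prime $p$ we look at a place above $p$. There, orthogonality to the $p$-primary Brauer group forces the local point to map to a torsion point. This is the same condition that appears in the rank $0$ case of the Chabauty-Coleman method~\cite{Coleman}, and it does not depend on $p$. So it is enough to construct locally soluble curves that avoid all torsion points. Torsion points on curves were used in~\cite[Section 4]{CVV} for the opposite purpose, to show that certain obstructions do not exist. Over a general number field we take traces down to $\Q$, which removes any need to control Tate-Shafarevich groups over the larger field.

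This argument does not say which power of $p$ is needed, and the strongest statement one could hope for is that the $p$-torsion subgroup $\Br C[p]$ obstructs for every $p$. By a different argument we construct a locally soluble curve over $\Q$ for which this holds for all but $O_\nu(x/(\log x)^\nu)$ of the primes $p\le x$, for every $\nu>0$ (Theorem~\ref{thm:almostall}). We can remove the exceptional set only under a hypothesis on the least prime in an arithmetic progression, which is weaker than a conjecture of Heath-Brown (Theorem~\ref{thm:conditional}). We also leave open whether a curve of genus $2$, or a curve over a global function field, can be locally soluble and have a $p$-primary obstruction for every $p$.

\subsection*{Notation}
Curves are smooth, projective and geometrically integral. The \defi{index} of a curve is the greatest common divisor of the degrees of its closed points. The letter $k$ denotes a number field, and $k_v$, $\OO_v$ and $\F_v$ have their usual meanings. A curve $C/k$ is \defi{locally soluble} if $C(\A_k)\ne\emptyset$. A scheme of finite type over a field is \defi{split} if it has a nonempty open subscheme that is geometrically integral. We write $\Aff^m$ for affine space, $h$ for the absolute logarithmic height on $\PP^1(\Qbar)$, and $\hat h$ for the canonical height on an elliptic curve relative to the origin $O$. The $N$-Selmer group of an abelian variety $A/k$ is $\Sel^N(k,A)$.

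%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two formal facts will be used without comment. A $p$-primary obstruction is a $d$-primary obstruction for every multiple $d$ of $p$. If $C'\to C$ is a morphism and $\Br C[N]$ or $\Br C[d^\infty]$ obstructs on $C$, then the corresponding subgroup of $\Br C'$ obstructs on $C'$.

\subsection{Relating the $p$-primary Brauer-Manin obstruction and torsion points}

The case $K=k$ of the next lemma is standard; compare~\cite[Corollary 2.2]{CVV}.

\begin{Lemma}\label{lem:selmer}
Let $f\colon C\to A$ be a morphism from a curve to an abelian variety over $k$, and let $K/k$ be a finite extension. Let $N\ge2$, and let $e$ be an integer that kills $\Sel^N(k,A)$. If $(P_w)\in C(\A_K)^{\Br C_K[N]}$, then for every finite place $v$ of $k$ the point
\[
 Q_v:=\sum_{w\mid v}\Tr_{K_w/k_v}f(P_w)\in A(k_v)
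\]
satisfies $eQ_v\in NA(k_v)$.
\end{Lemma}

\begin{proof}
Define $Q_v$ by the same formula at the archimedean places, and let $\hat A$ be the dual of $A$. The Hochschild-Serre spectral sequence identifies $\HH^1(k,\Pic A_\kbar)$ with the group of algebraic Brauer classes on $A$ that vanish at the origin. This gives a homomorphism $b\colon\HH^1(k,\hat A)\to\Br A$, compatible with extension of the base field. Up to a universal sign, $\inv_vb(\xi)(P)$ is the local Tate pairing $\langle P,\xi\rangle_v$ \cite[Proposition 8]{Manin}.

Let $\xi\in\HH^1(k,\hat A)[N]$. The projection formula for restriction and corestriction gives
\[
 \sum_v\langle Q_v,\xi\rangle_v=\sum_w\langle f(P_w),\xi_K\rangle_w=\pm\sum_w\inv_w\bigl(f^*b(\xi_K)\bigr)(P_w)=0.
\]
So the family of Kummer images $\delta_v(Q_v)\in\HH^1(k_v,A[N])$, almost all of which are unramified, is orthogonal to $\HH^1(k,\hat A[N])$. By the Poitou-Tate exact sequence~\cite[Theorem I.4.10]{Milne} it is the localization of a class in $\HH^1(k,A[N])$. This class lies in $\Sel^N(k,A)$ by definition. Hence $\delta_v(eQ_v)=0$, as required.
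\end{proof}

\begin{Proposition}\label{prop:criterion}
Let $f\colon C\to A$ be as above, let $p$ be a prime, and suppose that $A(k)$ and $\Sha(k,A)[p^\infty]$ are finite. Let $K/k$ be an extension of degree $r$. If $f(P_1)+\dots+f(P_r)$ has infinite order for all $P_1,\dots,P_r\in C(\kbar)$, then $C(\A_K)^{\Br C_K[p^\infty]}=\emptyset$.
\end{Proposition}

\begin{proof}
Suppose that $(P_w)$ lies in this set, and let $v$ be a place of $k$ above $p$. The integer $e=\#A(k)\cdot\#\Sha(k,A)[p^\infty]$ kills $\Sel^{p^j}(k,A)$ for every $j$. So $eQ_v\in\bigcap_jp^jA(k_v)$ by Lemma~\ref{lem:selmer}. Since $A(k_v)$ has a subgroup of finite index that is a free $\Z_p$-module of finite rank, this intersection is a torsion group. Thus $MQ_v=0$ for some $M\ge1$. Now $Q_v$ is a sum of $r$ points of $f(C(\overline{k_v}))$. Therefore the closed subscheme of $C^r$ defined by $M(f(P_1)+\dots+f(P_r))=0$ is nonempty. It then has a $\kbar$-point, contrary to the hypothesis.
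\end{proof}

We will apply these results to products of the elliptic curves
\begin{equation}\label{eq:list}
\begin{gathered}
 y^2=x^3-x,\qquad y^2=x^3-4x,\qquad y^2=x^3-9x,\\
 y^2=x(x-2)(x-6),\qquad y^2+y=x^3-x^2
\end{gathered}
\end{equation}
over $\Q$. Their conductors are $32$, $64$, $288$, $192$ and $11$, and their $L$-functions do not vanish at $1$~\cite{Cremona}. By Kolyvagin's theorem~\cite{Kolyvagin} their Mordell-Weil and Tate-Shafarevich groups are finite. The first and last curves have Mordell-Weil groups $(\Z/2\Z)^2$ and $\Z/5\Z$, and trivial Tate-Shafarevich groups. The triviality can be read from~\cite{Cremona}, because the full Birch and Swinnerton-Dyer formula is a theorem for curves of analytic rank at most $1$ and conductor less than $5000$~\cite{CM}.

\subsection{Locally soluble curves in families}

The following is a simple case of the fibration method; compare~\cite{Skorobogatov}.

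\begin{Lemma}\label{lem:fibration}
Let $\pi\colon Y\to\Aff^m_k$ be a smooth morphism of varieties whose fiber over every point of the scheme $\Aff^m_k$ is split. Suppose that $Y(k_v)\ne\emptyset$ for all finite $v$. Let $S_0$ be a finite set of finite places, and for $v\in S_0$ let $U_v\subset\pi(Y(k_v))$ be a nonempty open set. Then there is a Zariski dense set of $c\in k^m$ such that $c\in U_v$ for all $v\in S_0$ and $\pi^{-1}(c)(k_v)\ne\emptyset$ for all finite $v$.
\end{Lemma}

\begin{proof}
Geometric integrality of fibers is a constructible condition. So, by noetherian induction, $\Aff^m_k$ is a finite union of locally closed subvarieties $Z_j$ such that $\pi^{-1}(Z_j)$ has an open subscheme with geometrically integral fibers over $Z_j$. These data, and the smoothness of $\pi$, spread out over a ring of $S$-integers. After enlarging $S$, the Lang-Weil estimates in families~\cite[Theorem 7.7.1]{Poonen} show that for $v\notin S$ the fiber over every point of $\F_v^m$ has an $\F_v$-point. By Hensel's lemma, $\OO_v^m\subset\pi(Y(k_v))$ for $v\notin S$.

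For every finite $v$ the set $\pi(Y(k_v))$ is nonempty, and it is open because $\pi$ is smooth. A suitable $c$ now exists because $k$ is dense in the ring of finite adeles. We can keep $c$ off any given hypersurface by removing that hypersurface from one of the local open sets.
\end{proof}

\begin{Proposition}\label{prop:product}
Let $X_1,\dots,X_m$, with $m\geq2$, be locally soluble curves of index $1$ over $\Q$. Let $\psi_i\colon X_i\to\PP^1$ be nonconstant morphisms of pairwise coprime degrees. For $c\in\Q^m$, let $C_c$ be the normalization of the fiber product over $\PP^1$ of the morphisms $\psi_i+c_i$.
\begin{enumerate}
\item Each $C_c$ is a curve of index $1$ that dominates every $X_i$.
\item The set of $c$ for which $C_c$ is locally soluble is Zariski dense in $\Aff^m$.
\item Let $q$ be a prime such that each of $\psi_1,\dots,\psi_{m-1}$ has a $\Q_q$-rational pole, and let $B>0$. Then there is $c$ such that $C_c$ is locally soluble and $|c_i-c_j|_q>B$ for all $i\ne j$.
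\end{enumerate}
\end{Proposition}

\begin{proof}
Let $N_i=\deg\psi_i$ and $N=\prod N_i$. A tensor product of finite field extensions of pairwise coprime degrees is a field. So the fiber product, which is finite and flat over $\PP^1$, is geometrically integral, and this remains true when $c$ has coordinates in any extension of $\Q$. The projection $C_c\to X_i$ has degree $N/N_i$, so $C_c$ has a zero-cycle of this degree. The integers $N/N_i$ have no common factor, which proves (1). In particular $C_c$ has a closed point of odd degree, and hence a real point.

Let $X_i^\circ\subset X_i$ be the complement of the poles and ramification points of $\psi_i$. The morphism
\[
 \pi\colon Y=\Aff^1\times\prod_iX_i^\circ\longrightarrow\Aff^m,\qquad(t,P_1,\dots,P_m)\longmapsto(t-\psi_i(P_i))_i
\]
is smooth, and its fiber over $c$ is a dense open subset of $C_c$. The $X_i$ are smooth and locally soluble, so $Y$ has points over every completion of $\Q$. Thus (2) follows from Lemma~\ref{lem:fibration}.

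For (3), take any $P_m\in X_m^\circ(\Q_q)$, and then choose $P_{m-1},\dots,P_1$ in turn, each sufficiently near a $\Q_q$-rational pole. This shows that the open set of $c\in\pi(Y(\Q_q))$ with $|c_i-c_j|_q>B$ for all $i\ne j$ is nonempty. Apply Lemma~\ref{lem:fibration} with this set as $U_q$.
\end{proof}

If $(P_1,\dots,P_m)$ is the image in $\prod X_i$ of a point of $C_c$, then either every $P_i$ is a pole of $\psi_i$, or none is and
\begin{equation}\label{eq:difference}
 \psi_i(P_i)-\psi_j(P_j)=c_j-c_i\qquad\text{for all }i,j.
\end{equation}

\begin{Corollary}\label{cor:cover}
Given finitely many locally soluble curves of index $1$ over $\Q$, there is, for every sufficiently large $g$, a locally soluble curve of genus $g$ and index $1$ that dominates all of them.
\end{Corollary}

\begin{proof}
A curve of index $1$ has very ample divisors, and hence functions, of every sufficiently large degree. So Proposition~\ref{prop:product} reduces us to the case of a single curve $X$, of genus $g_X$ say. Let $D$ be either $0$ or a closed point of $X$ of odd degree. For each large odd $M$, choose a reduced effective divisor $D'$ of degree $M$ disjoint from $D$, and a function $\psi_1$ with polar divisor $2D+D'$. Apply Proposition~\ref{prop:product} to $\psi_1$ and the squaring map $\psi_2\colon\PP^1\to\PP^1$. For general $c$ the double cover $C_c\to X$ is branched along $D'$ and at the $2\deg D+M$ simple zeros of $\psi_1+c_1-c_2$. Its genus is therefore $2g_X-1+\deg D+M$. The two choices of $D$ account for the two parities of $g$.
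\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$d$-primary obstructions for every $d$ over every number field}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove our main result. Local solubility and index $1$ are preserved by finite extensions of the base field, so it provides examples over every number field.

\begin{Theorem}\label{thm:main}
Let $n\ge1$. For every sufficiently large $g$ there is a curve $C/\Q$ of genus $g$ and index $1$ such that $C(\A_\Q)\ne\emptyset$ and
\[
 C(\A_K)^{\Br C_K[d^\infty]}=\emptyset
\]
for every integer $d\ge2$ and every number field $K$ of degree at most $n$.
\end{Theorem}

Let $E$ be the elliptic curve $y^2=x^3-x$. We will map $C$ to $E^{n+1}$ in such a way that no sum of at most $n$ points of the image is torsion. The first step is to find finite subschemes of $E$ with this property.

\begin{Lemma}\label{lem:poles}
For every prime $N>n$ there is a morphism $\psi\colon E\to\PP^1$ over $\Q$ of degree $N$, with simple poles, such that for $1\le r\le n$ every sum of $r$ poles of $\psi$ has infinite order in $E(\Qbar)$. Repetitions are allowed in the sum.
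\end{Lemma}

\begin{proof}
Let $\phi\in\Q(E)$ have degree $N$. Its values at torsion points have bounded height. By Hilbert's irreducibility theorem there is therefore $\beta\in\Q$ such that $\phi^{-1}(\beta)$ is a closed point of degree $N$ whose geometric points have infinite order. Put $\psi=1/(\phi-\beta)$.

Since $N$ is prime and $\Gal(\Qbar/\Q)$ is transitive on the poles, some $\sigma\in\Gal(\Qbar/\Q)$ permutes them cyclically. Fix a pole $R$, and let $I\subset\Q[T]$ be the ideal of polynomials $G$ with $G(\sigma)R=0$ in $E(\Qbar)\otimes\Q$. It is a proper ideal. The sum of all the poles lies in the finite group $E(\Q)$, so $I$ contains the irreducible polynomial $\Phi=1+T+\dots+T^{N-1}$. Hence $I=(\Phi)$. A torsion sum of $r$ poles gives $G\in I\cap\Z[T]$ with $G(1)=r$. Then $N=\Phi(1)$ divides $r$, which is impossible for $1\le r\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
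Put $m=n+1$. Choose functions $\psi_1,\dots,\psi_m$ as in Lemma~\ref{lem:poles}, of distinct prime degrees. Let $q$ be a prime that splits completely in the field generated by the coordinates of all their poles, and embed $\Qbar$ in $\CC_q$. The $q$-adic logarithm $\lambda\colon E(\CC_q)\to\CC_q$ is a continuous homomorphism whose kernel is the torsion subgroup. So there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
 |\lambda(R_1+\dots+R_r)|_q\ge\delta
\end{equation}
whenever $1\le r\le n$ and $R_1,\dots,R_r$ are poles of the same $\psi_i$.

Let $W_i$ be the open set of $P\in E(\CC_q)$ with $|\lambda(P)-\lambda(R)|_q<\delta$ for some pole $R$ of $\psi_i$. By the inverse function theorem, every point sufficiently near $\infty$ has a preimage under $\psi_i$ near each pole. Counting degrees shows that it has no other preimages. So there is $B>0$ such that $|\psi_i(P)|_q\le B$ for all $i$ and all $P\notin W_i$.

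Apply Proposition~\ref{prop:product}(3) with $X_1=\dots=X_m=E$. We obtain a locally soluble curve $C=C_c$ of index $1$, with $|c_i-c_j|_q>B$ for $i\ne j$, and a morphism $f=(f_1,\dots,f_m)\colon C\to E^m$. By~\eqref{eq:difference} and the ultrametric inequality, for each $P\in C(\Qbar)$ there is at most one $i$ with $f_i(P)\notin W_i$.

Now let $P_1,\dots,P_r\in C(\Qbar)$ with $1\le r\le n$. Since $r<m$, there is an $i$ such that $f_i(P_1),\dots,f_i(P_r)$ all lie in $W_i$. Then~\eqref{eq:delta} gives
\[
 |\lambda(f_i(P_1)+\dots+f_i(P_r))|_q\ge\delta,
\]
so $f(P_1)+\dots+f(P_r)$ has infinite order. By Proposition~\ref{prop:criterion}, $C$ has a $p$-primary obstruction for every prime $p$ over every number field of degree at most $n$. Corollary~\ref{cor:cover} then gives examples of every sufficiently large genus.
\end{proof}

\begin{Remark}
The genus in Theorem~\ref{thm:main} must exceed $n$. Indeed, by Riemann-Roch a curve of index $1$ and genus $g\ge1$ has an effective divisor of degree $g$, and so has a point over some field of degree at most $g$.
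\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Every genus at least $3$ occurs over $\Q$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we drop the condition on the index and control the genus.

\begin{Theorem}\label{thm:genus}
For every $g\ge3$ there is a curve $C/\Q$ of genus $g$ such that $C(\A_\Q)\ne\emptyset$ and $C(\A_\Q)^{\Br C[d^\infty]}=\emptyset$ for every $d\ge2$.
\end{Theorem}

\begin{Theorem}\label{thm:genusk}
Let $k$ be a number field over which there is an elliptic curve $E$ with $E(k)$ and $\Sha(k,E)$ finite. For every $g\ge4$ there is a curve $C/k$ of genus $g$ such that $C(\A_k)\ne\emptyset$ and $C(\A_k)^{\Br C[d^\infty]}=\emptyset$ for every $d\ge2$.
\end{Theorem}

Theorem~\ref{thm:genusk} is proved in Section~\ref{subsec:pencils}. Together with the example in Section~\ref{subsec:three}, it implies Theorem~\ref{thm:genus}.

\begin{Remarks}\hfill
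\begin{enumerate}
\item Elliptic curves of rank $0$ exist over every number field~\cite{MR}. So the hypothesis of Theorem~\ref{thm:genusk} always holds if Tate-Shafarevich groups of elliptic curves are finite.
\item Theorem~\ref{thm:genus} is false for $g=0$ by the Hasse principle, and for $g=1$ by~\cite[Theorem 1.2]{CV}. Proposition~\ref{prop:criterion} cannot settle the case $g=2$. If $\iota$ is the hyperelliptic involution of $C$, then $f+f\circ\iota$ is constant with value in $A(k)$. So when $A(k)$ is finite, every Weierstrass point maps to a torsion point.
\end{enumerate}
\end{Remarks}

\subsection{Pencils on the square of an elliptic curve}\label{subsec:pencils}

\begin{Lemma}\label{lem:pencil}
Let $E/k$ be an elliptic curve and let $g\ge4$. There is a pencil $(C_c)_{c\in\PP^1}$ of divisors on $A=E\times E$, defined over $k$ and with finite base locus, such that
\begin{enumerate}
\item the general member is a curve of genus $g$, and $C_c$ is split for every point $c$ of the scheme $\Aff^1_k$;
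\item no base point is a torsion point of $A$;
\item for every real place $v$ there is a base point in $A(k_v)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We write points of $A$ as $(P,Q)$.

Suppose first that $g=5$. Write $E$ as $y^2=G(x)$ with $G$ a monic cubic, and let $\alpha$ be a large positive integer. The points $\pm R$ with $x$-coordinate $\alpha$ have infinite order and are real at every real place. The function $u=1/(x-\alpha)$ has degree $2$ and a set $\mathcal B\subset\kbar$ of four branch values. Choose $\mu\in k^\times$ such that $\mu\mathcal B$ is not a translate of $\mathcal B$, and take the pencil $u(P)-\mu u(Q)=c$. Its base points are $(\pm R,\pm R)$. For $c\ne\infty$, the member $C_c$ is the fiber product of two double covers of $\PP^1$ with different branch loci, so it is geometrically integral. For general $c$ the branch loci are disjoint, and then $C_c$ is smooth of genus $5$.

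Now suppose that $g\ne5$. Write $\chi:=g-1=2s+e$ with $e\in\{0,1\}$, so that $\chi=3$ or $\chi\geq5$. Let $\pr\colon A\to E$ be the second projection, let $F=\{Q=O\}$, and put
\[
 L=\{P=O\}+\{P+eQ=O\}+sF.
\]
Then $L\cdot F=2$ and $L^2=2\chi$. Recall that an effective divisor $D$ on an abelian surface has $D^2\ge0$, and that if $D^2>0$ then it is ample and $h^0(D)=D^2/2$. In particular $\dim|L|=\chi-1$. By the theorem of the square, $|L|$ contains the divisors
\[
 \{P=R\}+\{P+eQ=-R\}+\sum_{i=1}^s\{Q=S_i\}\qquad\text{with }S_1+\dots+S_s=eR.
\]
Since $s\ge2$ or $e=1$, these have no common point. So $|L|$ is base point free, and by Bertini's theorem and adjunction its general member is a curve of genus $\chi+1=g$.

Write a geometric member of $|L|$ as $H+\pr^*B$, where $H$ and $B$ are effective and $H$ contains no fiber of $\pr$. Let $Z\subset|L|$ be the closure of the set of members for which either $\deg B\ge2$, or $B=0$ and $H$ is not integral. A member outside $Z$ is split over any field of definition, since it is geometrically integral or else contains exactly one fiber of $\pr$, with multiplicity one.

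We claim that $\dim Z\le\chi-3$. If $B'$ is an effective divisor of degree $2$ on $E$, then $(L-\pr^*B')^2=2(\chi-4)$. So members of the first kind do not exist when $\chi=3$, and form a family of dimension at most $2+(\chi-5)$ when $\chi\ge5$. A member of the second kind is a sum $\Gamma_1+\Gamma_2$, where $\Gamma_i=\{P=\alpha_i(Q)+R_i\}$ for a geometric endomorphism $\alpha_i$ of $E$. As $\deg\alpha_1+\deg\alpha_2=L\cdot\{P=O\}$, there are finitely many possibilities for $(\alpha_1,\alpha_2)$. As $\Gamma_1\cdot\Gamma_2=\chi>0$, the components meet, so the member is a translate of $\{P=\alpha_1(Q)\}+\{P=\alpha_2(Q)\}$. Only finitely many translates of an ample divisor lie in a given linear system. Hence there are finitely many members of the second kind, and the claim follows.

The variety of triples $(a,D,D')\in A\times|L|\times|L|$ with $a\in D\cap D'$ is a $(\PP^{\chi-2})^2$-bundle over $A$, and it dominates $|L|\times|L|$. At a real place $v$ its $k_v$-points are Zariski dense. By generic smoothness there are therefore nonempty open sets $U_v,U_v'\subset|L|(k_v)$ such that every member of $U_v$ meets every member of $U_v'$ in a $k_v$-point.

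By weak approximation, choose a smooth member $C_0\notin Z$ over $k$ that lies in $U_v$ for all real $v$. By Raynaud's theorem~\cite{Raynaud}, a curve of genus at least $2$ in an abelian variety in characteristic $0$ contains only finitely many torsion points. Since $|L|$ is base point free, a general member avoids the torsion points on $C_0$. Since $Z$ has codimension at least $2$, the line joining a general member to $C_0$ misses $Z$. Choose $C_\infty\ne C_0$ over $k$ with these two properties and lying in $U_v'$ for all real $v$. The pencil spanned by $C_0$ and $C_\infty$ satisfies (1)--(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genusk}]
Take the pencil of Lemma~\ref{lem:pencil}. Let $\pi\colon A\setminus C_\infty\to\Aff^1$ be the corresponding morphism, and let $Y$ be the open set on which $\pi$ is smooth. The fibers of $Y\to\Aff^1$ are split. Also $Y$ has points over every completion of $k$, being a dense open subset of $A$. Lemma~\ref{lem:fibration} gives infinitely many $c\in k$ such that $C_c$ has points at all finite places. By (1) and (3) of Lemma~\ref{lem:pencil}, all but finitely many of these $C_c$ are locally soluble curves of genus $g$.

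If $c\in k$ and $C_c$ contains a torsion point $a$, then $a$ is not a base point, so $c=\pi(a)$. Torsion points have bounded height, and therefore so do their images under $\pi$. By Northcott's theorem this happens for only finitely many $c\in k$. For any other $c$ as above, Proposition~\ref{prop:criterion} applies to the inclusion $C_c\subset A$, with $K=k$, for every prime $p$.
\end{proof}

\subsection{A curve of genus $3$}\label{subsec:three}

The next example rests on a comparison of the $x$-coordinates of torsion points on different elliptic curves, a problem studied in general in~\cite{BFT}.

\begin{Example}\label{ex:three}
The smooth projective model $C/\Q$ of
\[
 y^2=x(x-2)(x-4),\qquad z^2=-x(x-3)(x-6)
\]
has genus $3$, is locally soluble, and satisfies $C(\A_\Q)^{\Br C[d^\infty]}=\emptyset$ for every $d\ge2$.
\end{Example}

\begin{proof}
The map $x\colon C\to\PP^1$ is a $(\Z/2\Z)^2$-cover branched over $0,2,3,4,6,\infty$, so $C$ has genus $3$. The points above $x=\infty$, $2$ and $4$ are defined over $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$ and $\Q(\sqrt2)$, respectively. One of these fields embeds in $\R$, and one embeds in $\Q_\ell$ for each odd prime $\ell$. At $x=7$ the right hand sides are $105$ and $-28$, which are squares in $\Q_2$. So $C$ is locally soluble.

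The three intermediate double covers are
\begin{gather*}
 E_1\colon y^2=x(x-2)(x-4),\qquad E_2\colon z^2=-x(x-3)(x-6),\\
 E_3\colon w^2=-(x-2)(x-3)(x-4)(x-6),
\end{gather*}
where $w=yz/x$. The substitutions $X=x-2$, $X=3-x$ and $X=(12-2x)/(x-2)$ identify them with the elliptic curves $Y^2=X^3-4X$, $Y^2=X^3-9X$ and $Y^2=X(X-2)(X-6)$ of~\eqref{eq:list}. By Proposition~\ref{prop:criterion} it suffices to show that no $P\in C(\Qbar)$ has torsion image in $E_1\times E_2\times E_3$.

Fix a valuation $v$ on $\Qbar$ with $v(3)=1$. The curve $E_0\colon\eta^2=\xi(\xi-1)(\xi-2)$ has good supersingular reduction at $3$. So in its formal group over $\Z_3$ the series $[3](t)=3t+\cdots$ has all coefficients of degree less than $9$ divisible by $3$. If $t\ne0$ and $v(t)>1/8$, it follows that $v([3](t))=1+v(t)$, and hence that $t$ is not torsion. Since $v(\xi)=-2v(t)$ in the formal group, every affine torsion point of $E_0$ has $v(\xi)\ge-1/4$. Translation by $(0,0)$ replaces $\xi$ by $2/\xi$. So every torsion point with $\xi\ne0,\infty$ has $|v(\xi)|\le1/4$.

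Over $\Qbar$ the curves $E_1$ and $E_2$ are isomorphic to $E_0$, by $\xi=x/2$ and $\xi=x/3$. Suppose that $P$ has torsion image in both. If $x(P)\ne0,\infty$, then $|v(x(P))|\le1/4$ and $|v(x(P))-1|\le1/4$, which is impossible. So $x(P)\in\{0,\infty\}$, and the image of $P$ in $E_3$ has $X=-6$ or $X=-2$. Replacing $(X,Y)$ by $(-X,\sqrt{-1}\,Y)$ takes this image to one of the points $(6,\pm24)$, $(2,\pm8)$ on $Y^2=X(X+2)(X+6)$. The double of each of these has $X$-coordinate $1/4$, so they have infinite order by the Nagell-Lutz theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Obstructions from classes of prime order}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we replace the $p$-primary subgroup by the $p$-torsion subgroup. For a curve $C/\Q$, let $\mathcal E(C)$ be the set of primes $p$ such that $C(\A_\Q)^{\Br C[p]}\ne\emptyset$.

\begin{Theorem}\label{thm:almostall}
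Let $S$ be a finite set of primes. There is a locally soluble curve $C/\Q$ of index $1$, with a $p$-primary Brauer-Manin obstruction for every prime $p$, such that $\mathcal E(C)\cap S=\emptyset$ and, for every $\nu>0$,
\[
 \#\{p\in\mathcal E(C):p\le x\}\ll_\nu\frac{x}{(\log x)^\nu}.
\]
\end{Theorem}

\begin{Theorem}\label{thm:conditional}
Assume that there is a constant $\kappa>0$ such that, for every sufficiently large prime $p$, there is a prime $\ell\equiv-1\pmod{4p}$ with $\ell\le p(\log p)^\kappa$. Then there is a locally soluble curve $C/\Q$ of index $1$ such that $C(\A_\Q)^{\Br C[p]}=\emptyset$ for every prime $p$.
\end{Theorem}

\begin{Remark}
The hypothesis of Theorem~\ref{thm:conditional} is unproved. It would follow, for any $\kappa>2$, from Heath-Brown's conjecture~\cite{HB} that the least prime in a reduced residue class modulo $q$ is $O(q(\log q)^2)$.
\end{Remark}

Let $E$ again be the curve $y^2=x^3-x$. For $u=(u_1,\dots,u_r)\colon X\to E^r$ and $a\in\Z^r$, write $a\cdot u=\sum a_iu_i\colon X\to E$ and $|a|=\max|a_i|$.

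The idea is to use a prime $\ell$ for which $pE(\F_\ell)$ is a small group, in the manner of Sophie Germain's auxiliary primes for the Fermat equation. Any $r$ points of a small group satisfy a short linear relation, and we arrange that a point of $C$ modulo $\ell$ rarely satisfies two such relations. Counting short relations modulo primes is an established technique. It was used for a fixed point by Matthews~\cite{Matthews}, and for points varying on a subvariety in~\cite{CKSZ} and~\cite{BCMOS}.

\subsection{Linear relations modulo $\ell$}

The first lemma is the argument of Demjanenko and Manin; see~\cite[Section 5.2]{Serre}.

\begin{Lemma}\label{lem:height}
Let $X/\Q$ be a curve, and let $u\colon X\to E^r$ be a morphism such that $a\cdot u$ is nonconstant for all nonzero $a\in\Z^r$. Then the set
\[
 \Xi(u)=\{P\in X(\Qbar):a\cdot u(P)=O\text{ for some nonzero }a\in\Z^r\}
\]
has bounded height.
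\end{Lemma}

\begin{proof}
Let $h_X$ be a height attached to a divisor of degree $1$ on $X_\Qbar$. For each fixed $a$ we have $\hat h(a\cdot u(P))/h_X(P)\to\deg(a\cdot u)$ as $h_X(P)\to\infty$ \cite[Proposition B.3.5]{HS}. Both sides are quadratic forms in $a$, so their coefficients converge. The limit has rational coefficients and is positive on $\Z^r\setminus\{0\}$, so it is positive definite. Hence $a\mapsto\hat h(a\cdot u(P))$ is positive definite once $h_X(P)$ is large.
\end{proof}

\begin{Lemma}\label{lem:tworelations}
For every $r\ge1$ there are a locally soluble curve $C/\Q$ of index $1$ and morphisms $f,f'\colon C\to E^r$ such that, for all nonzero $a,b\in\Z^r$, the morphisms $a\cdot f$ and $b\cdot f'$ are nonconstant and have no common zero in $C(\Qbar)$.
\end{Lemma}

\begin{proof}
Let $X$ be the curve defined by $y_i^2=(x+3i)^3-(x+3i)$ for $1\le i\le r$. It is geometrically integral because these cubics are squarefree and pairwise coprime, and it has a rational point above $x=\infty$ because they are monic. Put $u_i=(x+3i,y_i)\colon X\to E$. Changing the sign of $y_i$ negates $u_i$ and fixes the other $u_j$. So if $a\cdot u$ is constant then $2a_iu_i=0$ for all $i$, and $a=0$. By Lemma~\ref{lem:height}, $\Xi(u)$ has bounded height.

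Choose nonconstant $\psi_1,\psi_2\in\Q(X)$ of coprime degrees. After replacing $\psi_i$ by $1/(\psi_i-\beta)$, with $\beta\in\Q$ of large height, we may assume that neither has a pole in $\Xi(u)$. The numbers $\psi_1(P_1)-\psi_2(P_2)$ with $P_1,P_2\in\Xi(u)$ have bounded height, so only finitely many of them are rational. By Proposition~\ref{prop:product}(2) there is a locally soluble $C=C_c$ such that $c_2-c_1$ is not among them. By~\eqref{eq:difference}, no point of $C(\Qbar)$ maps into $\Xi(u)\times\Xi(u)$. Take $f$ and $f'$ to be the composites of the two projections $C\to X$ with $u$.
\end{proof}

For the rest of this subsection fix $r$, $C$, $f$ and $f'$ as in Lemma~\ref{lem:tworelations}; implied constants may depend on them. Fix an even integer $N_0$ and a smooth projective model $\mathcal C$ of $C$ over $\Z[1/N_0]$. By the N\'eron mapping property, $f$ and $f'$ extend to morphisms from $\mathcal C$ to the smooth model of $E^r$. For $H\ge1$, let $V(H)$ be the set of primes $\ell\nmid N_0$ such that $a\cdot f$ and $b\cdot f'$ have a common zero in $\mathcal C(\overline{\F}_\ell)$ for some $a,b\in\Z^r$ with $0<|a|,|b|\le H$.

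\begin{Lemma}\label{lem:count}
We have $\#V(H)\ll H^{2r+4}$, and $\log\ell\ll H^4$ for all $\ell\in V(H)$.
\end{Lemma}

\begin{proof}
There are $O(H^{2r})$ pairs $(a,b)$. So it suffices to prove that $\sum\log\ell\ll H^4$, where the sum runs over the primes arising from one pair.

Let $Z\subset C(\Qbar)$ be the set of zeros of $a\cdot f$. Then $\#Z\le\deg(a\cdot f)\ll H^2$. By Lemma~\ref{lem:height}, the heights of the points of $Z$ are bounded independently of $a$. Hence $\hat h(b\cdot f'(P))\ll H^2$ for $P\in Z$. The point $b\cdot f'(P)$ is not $O$, and its $x$-coordinate $\xi_P\in\Qbar$ satisfies $h(\xi_P)\ll H^2$. Fix an extension to $\Qbar$ of each absolute value of $\Q$. Since $Z$ is Galois stable,
\begin{equation}\label{eq:heightsum}
 \sum_{\ell\text{ prime}}\log\prod_{P\in Z}\max(1,|\xi_P|_\ell)\le\sum_{P\in Z}h(\xi_P)\ll H^4.
\end{equation}
The product on the left is the $\ell$-adic Gauss norm of $\prod_{P\in Z}(T-\xi_P)\in\Q[T]$, so it is an integral power of $\ell$.

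The extension of $a\cdot f$ to $\mathcal C$ has the same positive degree on every fiber. It is therefore finite, and it is flat because its source and target are regular of the same dimension. So the preimage of the zero section is finite and flat over $\Z[1/N_0]$, and each of its $\overline{\F}_\ell$-points is the reduction of some $P\in Z$. If such a point is also a zero of $b\cdot f'$, then $|\xi_P|_\ell>1$. Thus each prime $\ell$ arising from $(a,b)$ contributes at least $\log\ell$ to~\eqref{eq:heightsum}.
\end{proof}

\begin{Proposition}\label{prop:auxiliary}
Let $p\in\mathcal E(C)$ be odd, and let $\ell\nmid N_0$ be a prime with $\ell\equiv-1\pmod{4p}$. Then $\ell\in V(H)$ for every $H\ge((\ell+1)/p)^{1/r}$.
\end{Proposition}

\begin{proof}
Let $(P_v)\in C(\A_\Q)^{\Br C[p]}$. Since $\Sel^p(\Q,E)=0$, Lemma~\ref{lem:selmer} shows that all coordinates of $f(P_\ell)$ and $f'(P_\ell)$ reduce into $pE(\F_\ell)$. As $\ell\equiv3\pmod4$ we have $\#E(\F_\ell)=\ell+1$, which is divisible by $p$. Hence
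\[
 \#pE(\F_\ell)\le(\ell+1)/p\le H^r<(\lfloor H\rfloor+1)^r.
\]
Two of the vectors $a\in\{0,\dots,\lfloor H\rfloor\}^r$ therefore give the same value of $a\cdot f(P_\ell)$ modulo $\ell$. Their difference is a nonzero relation of size at most $H$. The same argument applies to $f'$.
\end{proof}

\subsection{Small primes and primes in progressions}

The following lemma allows us to remove finitely many primes from $\mathcal E(C)$.

\begin{Lemma}\label{lem:oneprime}
For every prime $p$ there is a locally soluble curve $X_p/\Q$ of index $1$ with $p\notin\mathcal E(X_p)$.
\end{Lemma}

\begin{proof}
Let $E'$ be the first curve in~\eqref{eq:list} if $p$ is odd, and the last if $p=2$. Then $\Sel^p(\Q,E')=0$. The subgroup $G=pE'(\Q_p)$ is compact and proper, so there is an affine point $R\in E'(\Q_p)\setminus G$ with $x(R)\in\Q$. The function $\psi_1=1/(x-x(R))$ has degree $2$, and its poles $\pm R$ lie outside $G$. The function $\psi_2=1/(y-1/p)$ has degree $3$. It has no poles in $E'(\Q_p)$, because on this group every negative valuation of $y$ is a multiple of $3$. So $|\psi_1|_p$ and $|\psi_2|_p$ are bounded on $G$, say by $B$.

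Proposition~\ref{prop:product}(3) gives a locally soluble curve $X_p=C_c$ of index $1$ with $|c_1-c_2|_p>B$. By~\eqref{eq:difference}, no point of $X_p(\Q_p)$ maps into $G\times G$. Now apply Lemma~\ref{lem:selmer} to $X_p\to E'\times E'$, with $N=p$ and $e=1$.
\end{proof}

We will also use a theorem of Baker and Harman~\cite{BH}; see also~\cite[Chapter 8]{Harman}, and~\cite{Mikawa} for a larger range of moduli. They obtain a lower bound of the expected order of magnitude for the number of primes up to $y$ in a fixed residue class, for most moduli of size $y^\theta$, when $0.5\le\theta\le0.52$. We need only the following case. There is $\gamma>0$ such that, for every $\nu>0$ and with $Q=y^{0.51}$,
\begin{equation}\label{eq:BH}
 \#\{\ell\le y\text{ prime}:\ell\equiv-1\ (\mathrm{mod}\ q)\}\ge\frac{\gamma y}{\varphi(q)\log y}
\end{equation}
for all but $O_\nu(Q/(\log Q)^\nu)$ integers $q\in(Q,2Q]$. It is essential below that the exponent exceeds $1/2$.

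\begin{proof}[Proof of Theorem~\ref{thm:almostall}]
Take $C$ from Lemma~\ref{lem:tworelations} with $r=200$. No point of $C(\Qbar)$ has torsion image under $(f,f')$, so $C$ has a $p$-primary obstruction for every $p$ by Proposition~\ref{prop:criterion}.

Let $Q$ be large, and put $y=Q^{100/51}$ and $H=(8y/Q)^{1/r}$. Let $\mathcal P$ be the set of $p\in\mathcal E(C)$ such that $Q<4p\le2Q$ and~\eqref{eq:BH} holds for $q=4p$. For each $p\in\mathcal P$ there are $\gg y/(Q\log y)$ primes $\ell\le y$ with $\ell\equiv-1\pmod{4p}$. They exceed $N_0$ and satisfy $(\ell+1)/p\le8y/Q$, so they all lie in $V(H)$ by Proposition~\ref{prop:auxiliary}. No $\ell$ arises from two different $p\in\mathcal P$, since $(Q/4)^2>y+1$. Lemma~\ref{lem:count} therefore gives
\[
 \#\mathcal P\ll\frac{Q\log y}{y}\Bigl(\frac yQ\Bigr)^{2+4/r}=\Bigl(\frac yQ\Bigr)^{51/50}\log y\ll Q^{49/50}\log Q.
\]
Adding the moduli for which~\eqref{eq:BH} fails and summing over dyadic ranges, we obtain the stated bound for $\mathcal E(C)$. Finally, use Corollary~\ref{cor:cover} to replace $C$ by a locally soluble curve of index $1$ that dominates $C$ and the curves $X_p$ of Lemma~\ref{lem:oneprime} for $p\in S$.
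\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
Take $C$ from Lemma~\ref{lem:tworelations} with $r>4\kappa$. Suppose that $p\in\mathcal E(C)$ is large, and let $\ell$ be as in the hypothesis. Proposition~\ref{prop:auxiliary} and Lemma~\ref{lem:count} give
\[
 \log p\le\log\ell\ll\bigl((\ell+1)/p\bigr)^{4/r}\ll(\log p)^{4\kappa/r}.
\]
Since $4\kappa/r<1$, this bounds $p$. So $\mathcal E(C)$ is finite. By Corollary~\ref{cor:cover} there is a locally soluble curve $C'$ of index $1$ that dominates $C$ and the curves $X_p$ for $p\in\mathcal E(C)$. Then $\mathcal E(C')=\emptyset$.
\end{proof}

\end{document}
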